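\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spl}{\mathfrak{sp}}

\title{Chaos and mixing in stochastic coadjoint motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stochastic flows on compact coadjoint orbits which arise when noise is coupled to a Hamiltonian system through the momentum map, in directions that generate the Lie algebra. For every analytic Hamiltonian which does not split into uncoupled parts, we prove a dichotomy. Either the flow consists of isometries, or, at every noise amplitude, all of its Lyapunov exponents are simple and nonzero and it mixes exponentially fast, almost surely. For simple Lie algebras, apart from three families of orbits, the first case occurs only for affine Hamiltonians. The positive exponents survive weak double bracket dissipation, and this produces random strange attractors. Finally, for small noise amplitude $\eps$, we prove that the top exponent is at least $c\,\eps^{2/3}$ for an open and dense set of inertia tensors, in any number of degrees of freedom and without assuming integrability. The power $2/3$ is attained by examples in every dimension.
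\end{abstract}

\tableofcontents

\section{Background and motivation}

\subsection{Furstenberg 1963}

Furstenberg \cite{Fu} showed in 1963 that a product of independent, identically distributed matrices of determinant one grows exponentially, unless the matrices preserve a common probability measure on projective space. Versions of this principle hold for stochastic flows \cite{Ba89}. Stronger nondegeneracy gives a simple Lyapunov spectrum \cite{GR,GM} and exponential mixing \cite{BS,DKK}.

To apply these results to a mechanical system, one must show that its drift and its noise have no common invariant structure. This is a question about iterated Lie brackets, and it is usually answered one model at a time. Moreover, the answer gives no growth rate when the noise is weak. Here we treat both problems for the stochastic Lie-Poisson equations of compact semisimple Lie groups.

\subsection{Does noise destabilize coadjoint motion?}

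Cruzeiro, Holm, and Ratiu \cite{CHR} derived from a stochastic Clebsch action principle the equation
\begin{equation}\label{SLP}
dm=\operatorname{ad}^*_{\delta h/\delta m}m\,dt+\eps\sum_{k=1}^N\operatorname{ad}^*_{\xi_k}m\circ dW^k_t
\end{equation}
for a momentum map $m\in\g^*$ with collective Hamiltonian $h$. The $\xi_k\in\g$ are fixed, the $W^k$ are independent Brownian motions, and we have inserted an amplitude $\eps>0$. Solutions stay on a coadjoint orbit $\OO$. One motivation in \cite{CHR} is to decide whether a small observed wobble can eventually destabilize the motion. Arnaudon, De Castro, and Holm \cite{ACH} added double bracket dissipation to \eqref{SLP}. They obtained random attractors carrying Sinai-Ruelle-Bowen (SRB) measures, \emph{provided that} the top Lyapunov exponent is positive, and studied examples numerically.

Our \textit{aim} is to decide when this positivity holds, and how large the exponent is. We take $\g$ compact and semisimple, and we assume only that the $\xi_k$ generate $\g$ as a Lie algebra. There are two main results.
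\begin{itemize}
\item Theorem \ref{main} concerns every analytic $h$ which is not a sum of Hamiltonians on factors of $\OO$. Either \eqref{SLP} moves $\OO$ by isometries, or for every $\eps>0$ its Lyapunov spectrum is simple, does not contain zero, and the flow mixes exponentially. The positive exponents persist under weak dissipation.
\item Theorems \ref{twothirds} and \ref{generic} give $\lambda_1\geq c\,\eps^{2/3}$ for small $\eps$, for an open and dense set of quadratic, polynomial, or smooth Hamiltonians. Dissipation of order $\eps^2$ is allowed, with any coefficient. Thus errors grow on the time scale $\eps^{-2/3}$ or faster, long before the energy diffuses on the time scale $\eps^{-2}$.
\end{itemize}

Our \textit{approach} rests on the momentum map coupling. The noise supplies all linear Hamiltonians. We show that these, together with any one Hamiltonian $h$ as above which does not generate isometries, produce every Taylor polynomial under repeated Poisson brackets. The proof uses no formula for $h$.

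\paragraph{The rigid body example.} Take $\g=\mathfrak{so}(3)$, and let the angular velocity wobble about two non-parallel axes. Unless the three moments of inertia coincide, the motion on each momentum sphere has a positive exponent and mixes exponentially for every $\eps>0$, and $\lambda_1\geq c\,\eps^{2/3}$ for small $\eps$. The dichotomy applies equally to rigid bodies in higher dimensions and to Zeitlin's $\mathfrak{su}(N)$ model of an ideal fluid \cite{Ze}.

\subsection{Relation to other approaches}

Bedrossian, Blumenthal, and Punshon-Smith \cite{BBP} related the top exponent to a Fisher information. For weakly damped systems with additive noise they proved, in the present normalization, that $\lambda_1/\eps^2\to\infty$, under a bracket condition on the projective bundle. They verified this condition for the Lorenz-96 model. It was verified for two-dimensional Galerkin Navier-Stokes equations in \cite{BP}, by computer algebra. Randomly split fluid models are treated in \cite{AMM}. The noise in these works differs from that in \eqref{SLP}. We use the Fisher information identity of \cite{BBP} in Lemma \ref{fisher}.

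The power $2/3$ is classical for nilpotent linear systems \cite{PW}. For Hamiltonian systems with one degree of freedom, asymptotic formulas of this order were obtained by Baxendale and Goukasian \cite{BG}, and recently by Baxendale \cite{Ba26} for a weakly damped oscillator. Lam and Kurchan \cite{LK} derived the same scaling formally for integrable systems with several degrees of freedom. These works rely on integrability. Our lower bound uses a Cantor set of invariant tori and needs no information about the dynamics elsewhere.

For the two-sphere, Lie algebras of polynomials containing the linear functions were studied by Gotay, Grundling, and Hurst \cite{GGH}, in connection with quantization. Our argument for general orbits uses the classical rank one criterion for Lie algebras of infinite type; see \cite{GQS}. The passage from a positive exponent to mixing, through the two-point motion, follows the method of \cite{BS,DKK}.

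\paragraph{Outline of the paper.} Section \ref{sec2} is deterministic, and describes the Lie algebra generated by $h$ and the momentum map. Section \ref{sec3} proves the dichotomy. Section \ref{sec4} proves the two-thirds law, the genericity of its hypothesis, and the sharpness of the power.

\section{Poisson brackets of a Hamiltonian with the momentum map}\label{sec2}

\subsection{Deterministic formulation}

\paragraph{Geometric setup.} Let $G$ be a compact connected semisimple Lie group. We identify its Lie algebra $\g$ with $\g^*$ by an invariant inner product. Let $\OO\subset\g$ be an orbit of dimension $2n\geq2$. Lengths on $\OO$ refer to the metric induced from $\g$. Our conventions for the Lie-Poisson bracket, Hamiltonian vector fields, and the orbit symplectic form $\omega$ are
\[
\{f,f'\}(m)=-\langle m,[\nabla f,\nabla f']\rangle=\omega(X_f,X_{f'}),\qquad X_f=\{\,\cdot\,,f\},\qquad X_f(m)=[m,\nabla f].
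\]
The linear functions $\ell_\xi(m)=\langle m,\xi\rangle$, $\xi\in\g$, generate the action of $G$.

\paragraph{Root planes.} We recall some standard facts \cite[Ch.~8]{Be}. Fix $m\in\OO$ and a maximal torus $\mathsf T$ whose Lie algebra $\mathfrak t$ contains $m$. The stabilizer $G_m$ is connected. The tangent space $V=T_m\OO=\g_m^\perp$ is the sum of the $n$ root planes $V_\alpha$ with $\alpha(m)\neq0$. These are nontrivial, irreducible, pairwise inequivalent $\mathsf T$-modules, and they are orthogonal for both $\omega$ and the inner product. Hence every $\mathsf T$-invariant subspace of $V$ is a sum of root planes.

An $\omega$-compatible complex structure on $V$ which commutes with $\mathsf T$ must turn each root plane through a right angle, in the sense determined by $\omega$. There is therefore exactly one. It extends to the $G$-invariant complex structure $J$ of $\OO$, and $\omega(\cdot,J\cdot)$ is a K\"ahler metric.

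\begin{definition}
A function $h\in C^\infty(\OO)$ is {\rm rigid} if $X_h$ is a Killing field of this K\"ahler metric. It {\rm splits} if $\g=\g_1\oplus\g_2$ is a sum of ideals, both factors of $\OO=\OO_1\times\OO_2$ have positive dimension, and $h(m_1,m_2)=h_1(m_1)+h_2(m_2)$.
\end{definition}

If $\g$ is simple, no function splits. In this case, rigid functions are identified by classical results.

\begin{proposition}\label{rigid}
Let $\g$ be simple. The rigid functions are exactly the restrictions of affine functions, except possibly on the following orbits: $\C P^{2k-1}$ in type $C_k$, $SO(2k+1)/U(k)$ in type $B_k$ {\rm(}$k\geq2${\rm)}, and the five-dimensional complex quadric in type $G_2$. On a regular orbit, a quadratic form is rigid only if it is a multiple of $|m|^2$.
\end{proposition}

\begin{proof}
Affine functions are rigid. If $h$ is rigid, then $X_h$ preserves $J$. By Onishchik's theorem \cite[\S3.3]{Ak}, outside the listed cases every such field has the form $X_{\ell_\xi}+JX_{\ell_\eta}$. The second term is a gradient and is divergence free, so it vanishes. Thus $h$ is affine.

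None of the listed orbits is regular. By Kostant's theorem \cite{Ko}, restriction to a regular orbit is injective on $G$-harmonic polynomials. For simple $\g$, these include all sums of a traceless quadratic form and an affine function. This proves the last statement.
\end{proof}

\subsection{Jets at one point}

For the rest of this section, $h$ is real analytic on $\OO$. Let $\PP_0$ be the Lie algebra generated, under the Poisson bracket, by the affine functions and the functions $\{\ell_\xi,h\}$, $\xi\in\g$. Let $\PP$ be its closure in $C^\infty(\OO)$. On any finite set of points, and to any finite order, $\PP_0$ and $\PP$ have the same jets.

\begin{lemma}\label{invariant}
The Lie algebra $\PP$ is $G$-invariant and contains $h$.
\end{lemma}

\begin{proof}
Let $u$ be a distribution annihilating $\PP_0$, and let $f\in\PP_0\cup\{h\}$. Since $f$ is analytic, so is $g\mapsto u(f\circ g)$. Its derivatives of positive order at the identity are values of $u$ on $\PP_0$. It is therefore constant. Its Haar mean is the value of $u$ on a constant function, which is zero. By the Hahn-Banach theorem, $f\circ g\in\PP$.
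\end{proof}

\paragraph{The filtration.} For $k\geq1$, let $F_k(m)$ consist of those $f\in\PP$ for which $f-f(m)$ vanishes to order at least $k$ at $m$. Thus $F_1(m)=\PP$, and $f\in F_2(m)$ means that $X_f(m)=0$. Let $\sigma_k\subset S^kV^*$ be the space of Taylor terms of degree $k$ of the elements of $F_k(m)$. We have
\begin{equation}\label{filtration}
\{F_j(m),F_k(m)\}\subset F_{j+k-2}(m),\qquad j+k\geq3,
\end{equation}
and leading terms combine by the constant Poisson bracket on $V$. The linear functions give $\sigma_1=V^*$. Therefore $\partial_v\sigma_k\subset\sigma_{k-1}$ for $v\in V$ and $k\geq2$. Furthermore, $\mathfrak l:=\sigma_2$ is a Lie subalgebra of $S^2V^*\simeq\spl(V)$, and each $\sigma_k$ is an $\mathfrak l$-module. The algebra $\mathfrak l$ consists of the linearizations $DX_f(m)$ with $f\in F_2(m)$, so it contains the image of $\g_m$.

\begin{theorem}{\rm[One Hamiltonian generates all jets]}\label{jets}
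If $h$ is analytic, is not rigid, and does not split, then $\sigma_k=S^kV^*$ for every $k\geq1$ and every $m\in\OO$.
\end{theorem}

\begin{proof}
\textit{Step 1: no $\sigma_k$ vanishes.} Suppose $\sigma_k=0$. By Lemma \ref{invariant}, the $k$-jets of elements of $\PP$ form a homogeneous vector bundle over $\OO$. It projects isomorphically onto the corresponding bundle of $(k-1)$-jets. Along any curve, the $(k-1)$-jet of $f\in\PP$ therefore solves a linear differential equation which does not depend on $f$. Hence $\PP$ is finite dimensional.

Let $\Gamma$ be the group generated by the flows of the fields $X_f$, $f\in\PP$. It preserves $\PP$, because $\PP$ is a finite dimensional Lie algebra, and it preserves the $L^2$ norm. All norms on $\PP$ are equivalent, and $\PP$ contains the coordinate functions $\ell_\xi$. So the derivatives of the elements of $\Gamma$ are uniformly bounded. The stabilizer of $m$ in $\Gamma$ thus acts on $V$ through a relatively compact subgroup of $Sp(V)$. This subgroup preserves a compatible complex structure, which must be $J$ because the subgroup contains the image of $\mathsf T$. Since $\Gamma$ contains the transitive action of $G$, it preserves $J$ everywhere. Then $h$ is rigid, a contradiction.

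\medskip\noindent\textit{Step 2: $\mathfrak l_\C$ contains the square of a nonzero linear form.} Otherwise the elements of the annihilator $\mathfrak l^0\subset S^2V$, viewed as quadratic polynomials on $V^*_\C$, have no common zero except the origin. By the Nullstellensatz, $S^{k-2}V\cdot\mathfrak l^0=S^kV$ for large $k$. Now view these polynomials as differential operators with constant coefficients on $V$. The space $S^{k-2}V$ maps $\sigma_k$ into $\mathfrak l$, and $\mathfrak l^0$ annihilates $\mathfrak l$. Hence $S^kV$ annihilates $\sigma_k$, contrary to Step 1.

\medskip\noindent\textit{Step 3: $\mathfrak l$ has a full symplectic factor.} Identify $V^*$ with $V$ by $\omega$. The set $\{z\in V_\C: z^2\in\mathfrak l_\C\}$ is a nonzero closed cone, invariant under $\exp\mathfrak t_\C$. Choose $\zeta\in i\mathfrak t$ on which the roots take distinct values. For $z\neq0$ in the cone, $e^{s\zeta}z/|e^{s\zeta}z|$ converges to a root vector $e_\alpha$ as $s\to\infty$. So $\mathfrak l_\C$ contains $e_\alpha^2$, its conjugate $e_{-\alpha}^2$, and their bracket. This means that $S^2V_\alpha\subset\mathfrak l$.

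Let $U\neq0$ be a maximal sum of root planes with $S^2U\subset\mathfrak l$, and let $U'$ be the sum of the others. In the decomposition
\[
S^2V=S^2U\oplus(U\otimes U')\oplus S^2U',
\]
the summands are multiples of the adjoint, standard, and trivial representations of $S^2U=\spl(U)$. Hence $\mathfrak l$ is the sum of its intersections with them. The middle intersection has the form $U\otimes U''$, where $U''\subset U'$ is $\mathsf T$-invariant. For $u_1,u_2\in U$ and $w\in U''$, the bracket of $u_1w$ and $u_2w$ is $\pm\omega(u_1,u_2)w^2$. It follows that $S^2(U\oplus U'')\subset\mathfrak l$, so $U''=0$ by maximality. We have shown that
\[
\spl(U)\subset\mathfrak l\subset\spl(U)\oplus\spl(U').
\]

\noindent\textit{Step 4: $U'=0$.} The subspaces $U,U'$ are $G_m$-invariant, so they extend to $G$-invariant distributions $E,E'$. Every $X_f$ with $f\in\PP$ preserves them. Indeed, write $f=\ell_\xi+f_0$ with $f_0\in F_2(m)$. For a section $Y$ of $E$,
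\[
[X_f,Y](m)=[X_{\ell_\xi},Y](m)-DX_{f_0}(m)Y(m)\in U.
\]
The same holds for $E'$, and at every point by Lemma \ref{invariant}.

The tensors $\Lambda^2U'\to U$ and $\Lambda^2U\to U'$ obtained by projecting Lie brackets of sections are therefore $\mathfrak l$-invariant. The first vanishes, because $\spl(U)$ acts trivially on $U'$ and annihilates no nonzero vector of $U$. The second has the form $\omega\otimes w$ by $\spl(U)$-invariance. The vector $w\in U'$ is fixed by $\mathsf T$, so it is zero. Thus $E$ and $E'$ are integrable.

The identification $\g/\g_m\to V$, $\eta\mapsto[m,\eta]$, preserves each root plane. So integrability says that $\g_m+U$ and $\g_m+U'$ are subalgebras. Each of them preserves its orthogonal complement, whence $[U,U']\subset U'\cap U=0$. The subalgebra $\g_1$ generated by $U$ is then normalized by $\g_m$, $U$, and $U'$, so it is an ideal. Its centralizer $\g_2$ is the complementary ideal and contains $U'$. Therefore $\OO=\OO_1\times\OO_2$, with $E,E'$ tangent to the factors. Since $X_h$ preserves both distributions, it is a sum of vector fields on the factors, and $h=h_1+h_2$. As $h$ does not split, $U'=0$.

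Hence $\mathfrak l=\spl(V)$. Each $S^kV^*$ is an irreducible $\spl(V)$-module, and $\sigma_k$ is a nonzero submodule.
\end{proof}

\subsection{Pairs of points}

Call $h$ \textit{odd} if $-\OO=\OO$ and $h(m)+h(-m)$ is constant. In that case the map $m\mapsto-m$ preserves $X_h$ and all the fields $X_{\ell_\xi}$. Define $\Delta\subset\OO\times\OO$ to be $\{m'=\pm m\}$ if $h$ is odd, and $\{m'=m\}$ otherwise.

\begin{theorem}{\rm[Two points move independently]}\label{pairs}
Under the hypotheses of Theorem \ref{jets}, for $(m,m')\notin\Delta$ the map $f\mapsto(X_f(m),X_f(m'))$ sends $\PP$ onto $T_m\OO\oplus T_{m'}\OO$.
\end{theorem}

\begin{proof}
Suppose $m\neq m'$ and the map is not onto. Its first component is onto, so the spaces
\[
W_k=\{X_f(m'):f\in F_k(m)\},\qquad k\geq2,
\]
are proper subspaces of $T_{m'}\OO$. They decrease, and hence stabilize. Since $\{F_2(m'),F_{k+1}(m)\}\subset F_k(m)$, their limit is invariant under $\spl(T_{m'}\OO)$, by Theorem \ref{jets}. The limit is therefore zero. By symmetry, there is $k\geq2$ such that
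\[
F_k(m)\subset F_2(m')\qquad\text{and}\qquad F_k(m')\subset F_2(m).
\]
If $u\in F_{2k}(m')$, then $u$ and its brackets with at most $k$ linear functions lie in $F_k(m')$, so they all have a critical point at $m$. Hence $F_{2k}(m')\subset F_k(m)$.

We claim that $F_2(m)\subset F_2(m')$. If not, take $f\in F_2(m)$ with $w=X_f(m')\neq0$. By Theorem \ref{jets}, there is $u\in F_{2k}(m')$ whose Taylor term of degree $2k$ does not vanish at $w$. Then $(X_f^{2k}u)(m')\neq0$. On the other hand, $X_f$ preserves $F_k(m)$ by \eqref{filtration}. So $X_f^{2k-1}u\in F_k(m)\subset F_2(m')$, which gives $(X_f^{2k}u)(m')=0$. This proves the claim, and by symmetry $F_2(m)=F_2(m')$.

Consequently, $S:X_f(m)\mapsto X_f(m')$ is a well-defined linear isomorphism. Applying it to brackets with $u\in F_2(m)$ gives $S\,DX_u(m)=DX_u(m')\,S$. Thus $S^*\omega$ is invariant under $\spl(T_m\OO)$, so it equals $c\,\omega$ for some $c\in\R$. That is,
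\begin{equation}\label{conformal}
\{f,f'\}(m')=c\,\{f,f'\}(m)\qquad\text{for all }f,f'\in\PP.
\end{equation}
Taking $f,f'$ linear and using $\g=[\g,\g]$, we get $m'=cm$. Since $|m'|=|m|$ and $m'\neq m$, we have $c=-1$, and so $-\OO=\OO$. By \eqref{conformal} and Lemma \ref{invariant}, each function $\{h,\ell_\xi\}$ changes sign under $m\mapsto-m$. The even part of $h$ is then $G$-invariant, hence constant. So $h$ is odd and $(m,m')\in\Delta$.
\end{proof}

\section{Lyapunov spectrum and mixing of stochastic coadjoint motion}\label{sec3}

\subsection{Stochastic formulation}

From now on, $\xi_1,\dots,\xi_N$ \textit{generate $\g$ as a Lie algebra}. Write $\ell_k=\ell_{\xi_k}$ and $X_k=X_{\ell_k}$. For $h\in C^\infty(\OO)$, $\eps>0$, and $\beta\geq0$, consider
\begin{equation}\label{SDE}
dm=b(m)\,dt+\eps\sum_kX_k(m)\circ dW^k_t,\qquad b:=X_h-\frac{\beta\eps^2}{2}\sum_k(X_kh)X_k .
\end{equation}
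For $\beta=0$ this is \eqref{SLP}. If the $\xi_k$ form an orthonormal basis, the added term is the double bracket dissipation $\frac12\beta\eps^2[m,[m,\nabla h]]$.

\paragraph{The Gibbs measure.} The generator of \eqref{SDE} is $X_h+\frac{\eps^2}{2}\sum_ke^{\beta h}X_k(e^{-\beta h}X_k\,\cdot\,)$. So the probability measure $\rho$ proportional to $e^{-\beta h}\omega^n$ is stationary. The brackets of the $X_k$ span $T\OO$. By H\"ormander's theorem and the support theorem, the transition probabilities have smooth densities and full support. In particular, $\rho$ is the only stationary probability measure.

\paragraph{Lyapunov exponents.} Let $\varphi_t$ be the stochastic flow of \eqref{SDE}. The noise acts by linear isometries of $\g$, so it drops out of the equation for the distance between two solutions. Hence, with a deterministic constant $C$,
\begin{equation}\label{lip}
e^{-Ct}|m-m'|\leq|\varphi_t(m)-\varphi_t(m')|\leq e^{Ct}|m-m'|,\qquad\|(D\varphi_t)^{\pm1}\|\leq e^{Ct}.
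\end{equation}
The Lyapunov exponents $\lambda_1\geq\dots\geq\lambda_{2n}$ are deterministic, and
\begin{equation}\label{kingman}
\Lambda_k:=\lambda_1+\dots+\lambda_k=\inf_{t>0}\frac1t\int\E\log\|\wedge^kD\varphi_t\|\,d\rho .
\end{equation}
An integration by parts gives their sum,
\begin{equation}\label{sum}
\Sigma:=\Lambda_{2n}=\int\operatorname{div}b\,d\rho=-\frac{\beta^2\eps^2}{2}\sum_k\int(X_kh)^2d\rho .
\end{equation}
When $\beta=0$, the flow is symplectic and $\lambda_{2n+1-k}=-\lambda_k$.

\paragraph{Random symplectic matrices.} We use the following theorem of Guivarc'h-Raugi and Gol'dsheid-Margulis \cite{GR,GM}; see also \cite[Part A, Ch.~IV]{BL}. For $k\leq n$, let $P_k\subset\wedge^k\R^{2n}$ be the span of the $k$-vectors of isotropic $k$-planes.

\medskip\noindent\textit{Let $B_1,B_2,\dots$ be independent, identically distributed elements of $Sp(2n,\R)$, with $\E\log\|B_1\|<\infty$ and Zariski dense support. Then their exponents satisfy $\gamma_1>\dots>\gamma_n>0$. Under the products $B_j\cdots B_1$, every nonzero vector of $P_k$ grows almost surely at the exponential rate $\gamma_1+\dots+\gamma_k$.}

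\medskip
The last conclusion also holds for the $k$-vector $w$ of an arbitrary $k$-plane $W$, $k\leq n$. Indeed, by the normal form of $\omega|_W$, there is a Lagrangian subspace meeting $W$ only at $0$. It contains an isotropic $k$-plane which $\omega$ pairs nondegenerately with $W$. The invariant complement of $P_k$ is its annihilator for the pairing induced by $\omega$. So $w$ has a nonzero component in $P_k$.

\subsection{Rigidity or chaos}

\begin{theorem}{\rm[The dichotomy]}\label{main}
Let $h$ be real analytic and suppose that it does not split. Let $\eps>0$ be arbitrary. If $h$ is rigid and $\beta=0$, then every $\varphi_t$ is an isometry of the K\"ahler metric. If $h$ is not rigid, the following statements hold.
\begin{enumerate}
\item[{\rm(i)}] For $\beta=0$, we have $\lambda_1>\dots>\lambda_n>0>\lambda_{n+1}>\dots>\lambda_{2n}$.
\item[{\rm(ii)}] For $\beta=0$, there are $\gamma>0$ and an almost surely finite random variable $D$ such that
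\[
\left|\int f\,(f'\circ\varphi_t)\,d\rho\right|\leq De^{-\gamma t}\|f\|_{H^1}\|f'\|_{H^1}
\]
for all $t\geq0$ and all $f,f'\in H^1(\OO)$ of mean zero.
\item[{\rm(iii)}] There is $\beta_0>0$ such that $\lambda_1>\dots>\lambda_n>0$ and $\Sigma<0$ for $0<\beta<\beta_0$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{SRB}\rm[Random strange attractors]
Ledrappier and Young \cite{LY} proved that, if the stationary measure is absolutely continuous and $\lambda_1>0$, then the sample measures of the flow have absolutely continuous conditional measures on unstable manifolds. In case (iii), the flow therefore contracts volume and has random SRB measures. This supplies the positivity assumed in \cite{ACH}, for compact orbits and weak dissipation. \hfill$\lozenge$
\end{remark}

\begin{proof}
In the rigid case, all vector fields in \eqref{SLP} are Killing fields. So assume that $h$ is not rigid. We take $\beta=0$, except in the proof of (iii).

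The smallest Lie algebra containing the $X_k$ and stable under brackets with $X_h$ contains $X_f$ for every $f\in\PP_0$. Lifting vector fields to frames, or to pairs of points, preserves brackets. By Theorems \ref{jets} and \ref{pairs}, the parabolic H\"ormander condition therefore holds for the induced diffusions on the bundle of symplectic frames and on $M:=(\OO\times\OO)\setminus\Delta$. Neither diffusion leaves its state space in finite time. Both have transition densities which are jointly smooth in the initial and final points \cite{IK}.

\medskip\noindent\textit{Proof of} (i). Choose two frames between which the time-one density is positive. Choose a bounded Borel field of symplectic frames which is smooth near their base points and passes through the first frame. Fix any $m_0\in\OO$ and put $m_j=\varphi_j(m_0)$. Let $A_j\in Sp(2n,\R)$ be the matrix, in this frame field, of the derivative at $m_{j-1}$ of the flow from time $j-1$ to time $j$. The $A_j$ are bounded, by \eqref{lip}. Given the past, the law of $(m_j,A_j)$ depends only on $m_{j-1}$.

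By continuity of the density, there are a nonempty open set $O\subset\OO$ and $\delta>0$ such that this law dominates $\delta\,\nu\otimes\nu'$ whenever $m_{j-1}\in O$. Here $\nu$ is a probability measure on $\OO$, and $\nu'$ is normalized Haar measure on a small open subset of $Sp(2n,\R)$. We may therefore realize the chain as follows. Whenever $m_{j-1}\in O$, toss a coin with success probability $\delta$. On success, draw $(m_j,A_j)$ from $\nu\otimes\nu'$; on failure, draw it from the normalized remainder of its law. Let $\tau_1<\tau_2<\cdots$ be the times $j$ of success. The waiting times have exponential tails, since the probability of reaching $O$ in one step is bounded below on $\OO$.

At time $\tau_i$, the position has law $\nu$ and is independent of $A_{\tau_i}$ and of the past. So the blocks
\[
B_i=A_{\tau_{i+1}}\cdots A_{\tau_i+1},\qquad i\geq1,
\]
together with their lengths, are independent and identically distributed, and independent of $A_{\tau_1}\cdots A_1$. Also $\E\log\|B_1\|<\infty$. The leftmost factor of $B_1$ has law $\nu'$ and is independent of the product of the others. Hence the law of $B_1$ is absolutely continuous, and its support is Zariski dense.

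Apply the theorem on random symplectic matrices. By the law of large numbers, $\tau_i/i\to\E(\tau_2-\tau_1)$, and \eqref{lip} controls the growth between successive $\tau_i$. Thus $\lambda_k=\gamma_k/\E(\tau_2-\tau_1)$, which proves (i). We also obtain, for every $m_0$, every $k\leq n$, and every nonzero decomposable $w\in\wedge^kT_{m_0}\OO$,
\begin{equation}\label{every}
\lim_{t\to\infty}\frac1t\log|(\wedge^kD\varphi_t)w|=\Lambda_k\quad\text{almost surely}.
\end{equation}

\noindent\textit{Proof of} (iii). For any $\beta$, the logarithm of the volume element of a transported $k$-plane $W$ changes at the rate
\[
Q^\beta_k(W)=\sum_i\langle e_i,\nabla_{e_i}b\rangle,
\]
where $(e_i)$ is an orthonormal basis of $W$. There is no stochastic term, since the $X_k$ are Killing fields. By \eqref{every} and bounded convergence, for $\beta=0$ and $k\leq n$,
\begin{equation}\label{FK}
\int Q^0_k\,d\mu=\Lambda_k(0)\quad\text{for every stationary probability measure $\mu$ on the bundle of $k$-planes.}
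\end{equation}
For $\beta>0$, choose a stationary measure $\mu_\beta$ on this compact bundle. Then $\Lambda_k(\beta)\geq\int Q_k^\beta d\mu_\beta$. Every weak limit of $\mu_\beta$ as $\beta\to0$ is stationary for $\beta=0$, so \eqref{FK} gives $\liminf\Lambda_k(\beta)\geq\Lambda_k(0)$. By \eqref{kingman}, $\Lambda_k$ is an infimum of continuous functions of $\beta$, so it is also upper semicontinuous. Hence $\lambda_1,\dots,\lambda_n$ are continuous at $\beta=0$, and (i) gives the inequalities for small $\beta$. Since $h$ is not constant, some $X_kh$ is not identically zero, and $\Sigma<0$ by \eqref{sum}.

\medskip\noindent\textit{Proof of} (ii). There is $t_0>0$ such that $\E\log|D\varphi_{t_0}v|\geq2$ for all unit vectors $v$. Otherwise, time averages of the laws starting from exceptional directions would accumulate on a stationary measure with $\int Q_1^0d\mu\leq0$, contrary to \eqref{FK}.

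For $z=(m,m')\in M$, put $r(z)=\min_\pm|m\pm m'|$ if $h$ is odd, and $r(z)=|m-m'|$ otherwise. By \eqref{lip}, the random variable $Y=\log\big(r(\varphi_{t_0}z)/r(z)\big)$ is bounded, uniformly in $z$. Since $\varphi_{t_0}$ is $C^1$, bounded convergence gives $\E Y\geq1$ whenever $r(z)$ is small enough. For such $z$, and a small fixed $p\in(0,1)$, we get $\E e^{-pY}\leq1-p/2$. The time-$t_0$ transition operator $P$ on $M$ therefore satisfies
\begin{equation}\label{drift}
Pr^{-p}\leq(1-p/2)\,r^{-p}+C .
\end{equation}
The function $r^{-p}$ has compact sublevel sets in $M$, and it is integrable for the invariant measure $\pi=\rho\otimes\rho$.

The operator $P$ is strong Feller, since it has a continuous density. The space $M$ is connected, since $\Delta$ has codimension $2n\geq2$. If $P^j1_A=1_A$ almost everywhere, then the continuous function $P^j1_A$ takes only the values $0$ and $1$, so it is constant. Thus $\pi$ is ergodic for every power of $P$. If $\pi(A)>0$, the set of points from which $A$ is never reached is absorbing, and is $\pi$-null by ergodicity. It is then empty, because $P(z,\cdot)$ is absolutely continuous. So $P$ is $\pi$-irreducible. It is aperiodic, because all its powers are ergodic.

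An irreducible, aperiodic, strong Feller chain satisfying \eqref{drift} is geometrically ergodic with weight $r^{-p}$ \cite[Theorems 6.2.5 and 16.0.1]{MT}. That is,
\[
\Big|P^jF(z)-\int F\,d\pi\Big|\leq Ce^{-cj}\,r(z)^{-p}\|F\|_\infty .
\]
Let $f,f'$ be bounded and of mean zero. Take $F=f'\otimes f'$ and integrate against $(f\otimes f)\pi$. This gives
\begin{equation}\label{second}
\E\Big|\int f\,(f'\circ\varphi_{jt_0})\,d\rho\Big|^2\leq Ce^{-cj}\|f\|_\infty^2\|f'\|_\infty^2 .
\end{equation}
Apply \eqref{second} to an orthonormal basis of nonconstant eigenfunctions of the Laplacian, whose sup norms grow polynomially. For large $s$, the operator $f'\mapsto f'\circ\varphi_{jt_0}$, from mean zero $H^s$ to $H^{-s}$, then has expected squared Hilbert-Schmidt norm at most $Ce^{-cj}$. By the Borel-Cantelli lemma, its norm decays almost surely at a deterministic exponential rate. The same operator is an isometry of $L^2$, so interpolation gives (ii) at the times $jt_0$. At intermediate times, use the fact that composition with the flow over a time at most $t_0$ preserves the mean and is uniformly bounded on $H^1$, by \eqref{lip}.
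\end{proof}

Combining Theorem \ref{main} with Proposition \ref{rigid} yields the following result for Euler-Poincar\'e equations.

\begin{corollary}
Let $\g$ be simple, let $\OO$ be a regular orbit, and let $h$ be a quadratic form which is not a multiple of $|m|^2$. Then conclusions {\rm(i)--(iii)} of Theorem \ref{main} hold for every $\eps>0$.
\end{corollary}

\section{The two-thirds law for weak noise}\label{sec4}

In this section $h$ need only be smooth, and $\beta\geq0$ is fixed and arbitrary. The measure $\rho$ does not depend on $\eps$.

\subsection{Invariant tori and Fisher information}

\begin{definition}\label{defK}
We say that $h$ satisfies {\rm condition (K)} if there are canonical coordinates $(\theta,I)\in\mathbb T^n\times\mathcal D$ on an open subset of $\OO$, a smooth function $h_0(I)$, and a compact set $K\subset\mathcal D\subset\R^n$ of positive Lebesgue measure, such that for every $I\in K$:
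\begin{enumerate}
\item[{\rm(a)}] $h-h_0$ vanishes to infinite order along $\mathbb T^n\times\{I\}$;
\item[{\rm(b)}] the components of $\nabla h_0(I)$ are rationally independent, and $\Omega(I):=D^2h_0(I)$ is invertible;
\item[{\rm(c)}] for each $a\in\R^n\setminus\{0\}$, some $a\cdot\partial_\theta\ell_k$ is not identically zero on $\mathbb T^n\times\{I\}$.
\end{enumerate}
\end{definition}

Conditions (a) and (b) describe a family of Kolmogorov-Arnold-Moser (KAM) tori. Condition (c) is automatic if the $\xi_k$ span $\g$, since the $\ell_k$ then embed $\OO$. It is also automatic if $n=1$, since the $X_k$ cannot all be tangent to one circle. In particular, a rigid body whose moments of inertia are not all equal satisfies (K). Indeed, the period of its closed orbits is not constant, since it diverges at the separatrix or at the circle of equilibria.

Let $S\OO$ be the bundle of tangent rays, identified with the unit sphere bundle. A vector field $X$ on $\OO$ induces a field $\widetilde X$ on $S\OO$ through its linearized flow. The diffusion induced by \eqref{SDE} has generator $\widetilde L=\widetilde b+\frac{\eps^2}2\sum_k\widetilde X_k^2$. The next lemma is a weak form of the identity in \cite{BBP}. We include a proof, since we assume no bracket condition on $S\OO$.

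\begin{lemma}\label{fisher}
Put $\mathcal I=2\eps^{-1}(n\lambda_1-\Sigma)^{1/2}$. There is a probability measure $\mu$ on $S\OO$, projecting to $\rho$, such that for all smooth $u$ and all $k$,
\begin{equation}\label{weak}
\int\widetilde Lu\,d\mu=0,\qquad\Big|\int\widetilde X_ku\,d\mu\Big|\leq\mathcal I\,\|u\|_\infty .
\end{equation}
\end{lemma}

\begin{proof}
Choose finitely many smooth fields $S_j$ of skew-symmetric endomorphisms of $T\OO$ which span $\mathfrak{so}(T_m\OO)$ at every point. Add the terms $\kappa\sum_jS_jv\circ d\widehat W^j_t$ to the linearization of \eqref{SDE}, where $\kappa>0$ and the $\widehat W^j$ are new independent Brownian motions. Denote the resulting linear cocycle by $A^\kappa_t$. It obeys the bounds on $D\varphi_t$ in \eqref{lip}, and converges in probability to $D\varphi_t$ as $\kappa\to0$.

The noise fields of the induced diffusion on $S\OO$ preserve volume, and their brackets span. So this diffusion has a smooth positive stationary density $F$, whose marginal is $\rho$. With $Q(v)=\langle v,\nabla_vb\rangle$, we have $\operatorname{div}\widetilde b=2\operatorname{div}b-2nQ$. Multiply the stationary Fokker-Planck equation by $\log F$, integrate by parts, and discard the nonnegative terms coming from the $S_j$. We find
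\[
\frac{\eps^2}2\sum_k\int\frac{(\widetilde X_kF)^2}{F}\leq-\int F\operatorname{div}\widetilde b=2n\int QF-2\Sigma .
\]
For unit $v$, $\log|A^\kappa_tv|$ is the time integral of $Q$ along the diffusion. Hence $t\int QF\leq\int\E\log\|A_t^\kappa\|\,d\rho$. Letting $\kappa\to0$ and then using \eqref{kingman}, we get $\limsup_{\kappa\to0}\int QF\leq\lambda_1$. Finally,
\[
\Big|\int(\widetilde X_ku)F\Big|=\Big|\int u\,\widetilde X_kF\Big|\leq\|u\|_\infty\Big(\int\frac{(\widetilde X_kF)^2}{F}\Big)^{1/2}.
\]
So any weak limit $\mu$ of the densities $F$ as $\kappa\to0$ satisfies \eqref{weak}.
\end{proof}

\subsection{The lower bound}

\begin{theorem}{\rm[Two-thirds law]}\label{twothirds}
If $h$ satisfies {\rm(K)}, then for every $\beta\geq0$ there are $c,\eps_0>0$ such that
\[
\lambda_1\geq c\,\eps^{2/3}\qquad\text{for }0<\eps<\eps_0 .
\]
\end{theorem}

The proof compares the two statements in \eqref{weak}. The first shows that shear aligns a fixed fraction of the tangent directions with the tori, to within an angle $1/T$, whenever $\eps^2T^3$ is small. The second shows that such alignment requires $\mathcal I$ to be at least of order $T$.

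\begin{proof}
Suppose that $\max(\lambda_1,0)=o(\eps^{2/3})$ along a sequence $\eps\to0$. By \eqref{sum}, $\mathcal I=o(\eps^{-2/3})$. So we can choose $T=T(\eps)\to\infty$ with
\begin{equation}\label{T}
\mathcal I/T\to0,\qquad\eps^2T^3\to0 .
\end{equation}
Let $\mu=\mu_\eps$ be given by Lemma \ref{fisher}. Over the chart, represent a ray by $v=(v_\theta,v_I)$ with $|v_\theta|^2+|v_I|^2=1$.

\medskip\noindent\textit{Step 1: shear.} Choose $\chi(I)\in[0,1]$ equal to $1$ on $K$, supported within distance $1/T$ of $K$, and with derivatives of order $j$ bounded by $C_jT^j$. Set
\[
w=T\,\Omega(I)v_I,\qquad R=|v_\theta|^2+|w|^2,\qquad\phi=\chi\,\frac{v_\theta\cdot w}{R},\qquad\psi=\chi\,\frac{|v_\theta|^2}{R}.
\]
By (b), $R\geq c(1+T^2|v_I|^2)$ on the support of $\chi$, for large $T$. Thus $\phi$ and $\psi$, extended by zero, are smooth on $S\OO$. Their derivatives of order $j\leq2$ are $O(T^j)$, and
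\begin{equation}\label{psi}
0\leq\psi\leq\frac{C\chi}{1+T^2|v_I|^2}.
\end{equation}
By (a), $\widetilde X_h-\widetilde X_{h_0}=O(T^{-3})$ over the support of $\chi$. So, if $U$ is $\phi$, or is $\psi u$ for a fixed smooth $u$, then
\[
(\widetilde L-\widetilde X_{h_0})U=O(T^{-2}+\eps^2T^2).
\]
By \eqref{weak} and \eqref{T},
\begin{equation}\label{almost}
\int\widetilde X_{h_0}U\,d\mu=o(1/T).
\end{equation}

Along the linearized flow of $X_{h_0}$, before normalization, $I$ and $w$ are constant and $\dot v_\theta=w/T$. Since $\phi$ and $\psi$ are homogeneous of degree zero in $v$, we obtain
\begin{equation}\label{shear}
T\widetilde X_{h_0}\phi=\chi\Big(\frac{|w|^2}{R}-\frac{2(v_\theta\cdot w)^2}{R^2}\Big)\geq\chi-3\psi,\qquad|T\widetilde X_{h_0}\psi|\leq2 .
\end{equation}
Taking $U=\phi$ in \eqref{almost} gives
\[
3\int\psi\,d\mu\geq\rho(\mathbb T^n\times K)-o(1).
\]
Along a subsequence, $\psi\mu$ therefore converges weakly to a nonzero measure $\mu_0$. By \eqref{psi}, it is supported in $Z=\{I\in K,\ v_I=0\}$.

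\medskip\noindent\textit{Step 2: the support contains a whole torus.} Take $U=\psi u$ in \eqref{almost} and use \eqref{shear}. In the limit, $\int\widetilde X_{h_0}u\,d\mu_0=0$ for every smooth $u$. So $\mu_0$ is invariant under the flow of $\widetilde X_{h_0}$. On $Z$, this flow translates $\theta$ with velocity $\nabla h_0(I)$, and fixes $I$ and $v_\theta$. By (b), the support of $\mu_0$ contains a set
\begin{equation}\label{torus}
\{\theta\in\mathbb T^n,\ I=I_*,\ v=(a,0)\},\qquad I_*\in K,\quad|a|=1 .
\end{equation}

\noindent\textit{Step 3: the noise excludes this.} Let $y$ be a component of $v_I$, and let $\chi_0(I)\geq0$ be a fixed cutoff in $\mathcal D$, equal to $1$ near $K$. The function $u=\chi_0\arctan(Ty)\,\widetilde X_ky$ is bounded uniformly in $T$, and
\[
\widetilde X_ku=\frac{T\chi_0\,(\widetilde X_ky)^2}{1+T^2y^2}+O(1).
\]
By \eqref{weak}, \eqref{psi}, and \eqref{T},
\[
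\int(\widetilde X_ky)^2\,\psi\,d\mu\leq\frac{C(1+\mathcal I)}{T}\longrightarrow0 .
\]
So $\widetilde X_kv_I=0$ on the support of $\mu_0$. On $Z$, the linearized Hamilton equations give $\widetilde X_kv_I=-(\partial_\theta^2\ell_k)v_\theta$. By \eqref{torus}, each function $a\cdot\partial_\theta\ell_k$ is then constant on $\mathbb T^n\times\{I_*\}$. Its mean is zero, so it vanishes there. This contradicts (c).
\end{proof}

\subsection{Generic Hamiltonians}

\begin{theorem}{\rm[Genericity]}\label{generic}
Fix $\OO$ and the $\xi_k$. Let $\mathcal H$ be the space of quadratic forms on $\g$, or the space of polynomials of degree at most $d$ for some $d\geq2$, or $C^\infty(\OO)$. Then {\rm(K)} holds for all $h$ in an open and dense subset of $\mathcal H$.
\end{theorem}

\begin{proof}
At a nondegenerate local minimum $m$ of $h|_\OO$, there are linear symplectic coordinates $(x_j,y_j)$ on $V$ in which the quadratic part of $h$ is $\sum_j\alpha_jI_j$, where $I_j=(x_j^2+y_j^2)/2$ and $\alpha_j>0$. Call $h$ \textit{good} if it has such a minimum with the following properties.
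\begin{enumerate}
\item[(1)] $l\cdot\alpha\neq0$ for all $l\in\mathbb Z^n$ with $0<\sum_j|l_j|\leq4$.
\item[(2)] In the fourth order Birkhoff normal form $\alpha\cdot I+\frac12I\cdot\mathsf BI$, the matrix $\mathsf B$ is invertible.
\item[(3)] For some $k$, the covector $d\ell_k(m)$ is nonzero on each $(x_j,y_j)$-plane.
\end{enumerate}
These conditions are open in the $C^5$ topology.

\medskip\noindent\textit{Good Hamiltonians satisfy} (K). The KAM theorem at an elliptic equilibrium, in P\"oschel's form \cite{Po}, states that under (1) and (2) every neighborhood of $m$ contains a family of tori of positive measure, with smooth canonical coordinates as in (a) and (b).

To check (c), note that $A=DX_h(m)$ has distinct eigenvalues $\pm i\alpha_j$. By (3) and the Vandermonde determinant, the covectors $d(X_h^j\ell_k)(m)=d\ell_k(m)A^j$, $0\leq j<2n$, span $V^*$. So the differentials of the functions $X_h^j\ell_k$ span near $m$. On any of the tori, $X_h$ commutes with $a\cdot\partial_\theta$. If $a\cdot\partial_\theta$ annihilates $\ell_k$ on a torus near $m$, it therefore annihilates all the $X_h^j\ell_k$ there, and $a=0$.

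\medskip\noindent\textit{Density.} If $n=1$ and $\mathcal H$ consists of the quadratic forms, then $h|_\OO$ is a rigid body Hamiltonian up to a constant. This case was treated after Definition \ref{defK}. In all other cases we show that good Hamiltonians are dense.

Let $h\in\mathcal H$, and let $m$ be a minimum point of $h|_\OO$. Choose $\zeta\in\mathfrak t$ acting nontrivially on $V$, and put $f=\ell_\zeta-\ell_\zeta(m)$. If $n\geq2$, we take $\zeta\perp m$. This is possible because two non-proportional roots cannot vanish on the same hyperplane of $\mathfrak t$. In every remaining case, then, $f^2\in\mathcal H$. On $\OO$, the function $f$ has a critical point at $m$, with quadratic part $f_2\neq0$.

Given symplectic coordinates on $V$, average $f_2^2$ over the rotations of the $n$ coordinate planes, and write the result as $\frac12I\cdot\mathsf B'I$. Then $\det\mathsf B'$ is a polynomial function of the symplectic basis. We claim that it is not identically zero. Choose a basis in which the coefficient of $x_1^2$ in $f_2$ is nonzero, and substitute $(x_1,y_1)\mapsto(sx_1,y_1/s)$. As $s\to\infty$, suitable multiples of the transformed $f_2$ converge to $x_1^2$. After one more fixed symplectic substitution, the limit is $(x_1+\dots+x_n)^2$. The average of its square is
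\[
3\Big(\sum_jI_j\Big)^2-\frac32\sum_jI_j^2 .
\]
The eigenvalues of the Hessian of this form are $6n-3$ and, if $n\geq2$, $-3$. This proves the claim.

Let $\Pi:\g\to V$ be the orthogonal projection. It vanishes at $m$ and restricts to a chart of $\OO$ near $m$. For each quadratic form $q$ on $V$, we have $q\circ\Pi\in\mathcal H$. Adding it to $h$ keeps $m$ critical and adds $q$ to the quadratic part. By small perturbations of this kind we first make the minimum nondegenerate, and then vary the frequencies and the symplectic basis independently. Some $d\ell_k(m)$ is nonzero, since $G$ does not fix $m$. As $Sp(V)$ is connected, a nonzero polynomial on it is nonzero on an open dense set. We can thus arrange (1), (3), and $\det\mathsf B'\neq0$.

Finally, add $sf^2$. This function vanishes to fourth order at $m$, so it preserves (1) and (3), and replaces $\mathsf B$ by $\mathsf B+s\mathsf B'$. This matrix is invertible for all but finitely many $s$.
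\end{proof}

Together with \eqref{sum} and Remark \ref{SRB}, Theorems \ref{twothirds} and \ref{generic} give the following result.

\begin{corollary}
For an open and dense set of inertia tensors, for every $\beta>0$, and for all sufficiently small $\eps$, the flow of \eqref{SDE} satisfies $\Sigma<0<c\,\eps^{2/3}\leq\lambda_1$ and has random SRB measures.
\end{corollary}

\subsection{Sharpness}

\begin{proposition}
Let $h=\frac12\sum_jf_j^2$, where $f_j=\ell_{\zeta_j}$ and the $\zeta_j$ form a basis of a maximal abelian subalgebra. Then $\lambda_1\leq C\eps^{2/3}$ for $\eps\leq1$. If $\g=\mathfrak{su}(n+1)$, $\OO=\C P^n$, and the $\xi_k$ span $\g$, then $c\,\eps^{2/3}\leq\lambda_1\leq C\eps^{2/3}$ for small $\eps$.
\end{proposition}

\begin{proof}
We have $X_h=\sum_jf_jX_{f_j}$, where the $f_j$ are first integrals and the $X_{f_j}$ are Killing fields. Along the linearized flow of $X_h$, each $df_j(v)$ is therefore constant, and
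\[
\frac d{dt}|v|^2=2\sum_jdf_j(v)\,\langle v,X_{f_j}\rangle .
\]
For $T\geq1$, put $|v|_T^2=|v|^2+T^2\sum_jdf_j(v)^2$. Then $X_h$ contributes at most $C/T$ to the drift of $\log|v|_T$. On unit vectors, the first and second derivatives of $\log|v|_T$ are $O(T)$ and $O(T^2)$. So the other terms in \eqref{SDE} contribute a drift $O(\eps^2T^2)$, and a martingale which is almost surely $o(t)$. Hence $\lambda_1\leq C(T^{-1}+\eps^2T^2)$. Take $T=\eps^{-2/3}$.

On $\C P^n$, the $f_j$ are independent linear combinations of the action variables of the torus action. Thus (K) holds, and Theorem \ref{twothirds} gives the lower bound.
\end{proof}

\begin{remark}\rm
Some hypothesis such as (K) is needed. If $h=\ell_\xi\circ\Psi$ for a symplectic diffeomorphism $\Psi$, then $X_h$ preserves a Riemannian metric, and $\lambda_1=O(\eps^2)$. Our results do not give the rates of $\lambda_2,\dots,\lambda_n$ as $\eps\to0$, and they do not cover noncompact orbits, such as those of the heavy top. \hfill$\lozenge$
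\end{remark}

\end{document}
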